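\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ellhat}{\hat\ell}
\newcommand{\eps}{\epsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Shellings for twisted identities and twisted involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Bruhat order on the twisted identities of an arbitrary Coxeter group, under Hultman's ``no odd flip'' hypothesis. Our main theorem shows that all of its intervals are dual CL-shellable. This answers, for twisted identities, a question of Abdallah, Hansson, and Hultman. We also prove that the Bruhat order on twisted involutions is shellable in every finite Weyl group, and that intervals of involutions in the affine symmetric group are CL-shellable. The proofs sort Bruhat covers by linear forms modeled on Marberg and Zhang's transition formula.
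\end{abstract}

\section{Introduction}

Bj\"orner and Wachs \cite{BW82} proved in the 1980s that Bruhat intervals in any Coxeter group $W$ are lexicographically shellable. An involutive diagram automorphism $\theta$ of $W$ singles out two subposets of the Bruhat order: the \emph{twisted involutions} $\cI$ and the smaller set of \emph{twisted identities} $\cK$. Both arise in Richardson and Springer's description of Borel orbits on symmetric varieties \cite{RS}. Both also generalize the usual Bruhat order, which is the case when $\theta$ swaps the factors of $W\times W$.

Much less is known about shellings of these posets. Incitti \cite{I04,I06} showed that the involutions in the classical Weyl groups are EL-shellable, and conjectured the same for intervals of involutions in all Coxeter groups. Can, Cherniavsky, and Twelbeck \cite{CCT} treated the fixed-point-free involutions in $S_{2n}$, which are dual to the twisted identities of type $A_{2n-1}$. Hultman \cite{H08} proved that $\cK$ is graded whenever $\theta$ has the \emph{no odd flip} (NOF) property recalled in Section~\ref{inv-sect}. Rains and Vazirani \cite{RV} proposed to extend the Bj\"orner--Wachs labeling to the larger class of quasiparabolic sets, but this labeling already fails for twisted identities (see Example~\ref{bw-ex}). Abdallah, Hansson, and Hultman \cite{AHH} proved by other means that the open intervals in such posets are PL balls or spheres. They asked whether the intervals are lexicographically shellable, posing the question for a general class of posets called \emph{pircons}, of which $\cK$ is the motivating example.

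Our main result, Theorem~\ref{main-thm}, settles this question for twisted identities: \emph{if $W$ is any Coxeter group and $\theta$ has the NOF property, then every interval in $\cK$ is dual CL-shellable.} The same method gives new results about $\cI$. We show that its intervals are shellable for every finite Weyl group and every $\theta$, including the exceptional types (Theorem~\ref{weyl-thm}). When $\theta=1$, they are CL-shellable in the affine symmetric group and in all Coxeter groups whose finite bond orders are odd (Theorem~\ref{aff-thm}). We do not obtain EL-labelings, so Incitti's conjecture itself remains open, as does the question for general pircons.

Our starting point is the transition formula of Marberg and Zhang \cite{MZ}, which extends a formula of Hamaker, Marberg, and Pawlowski \cite{HMP}. In that work, a cover of an affine involution $y$ is labeled by a transposition $t_{ij}$ that is only determined up to replacing $i$ by $y(i)$ or $j$ by $y(j)$. Each cycle of $y$ then distinguishes two sets of covers, which index the two sides of the formula. We interpret these as the covers on which a $y$-invariant linear form is negative or positive, and use such sets as the initial segments of a shelling, much as in the line shellings of \cite{BM}. This requires two technical theorems, which we call the \emph{covering property} (Theorem~\ref{cover-thm}) and the \emph{sign property} (Theorem~\ref{sign-thm}). They reduce each shellability problem to the case when a certain eigenspace is a line.

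The article is organized as follows. Section~\ref{bruhat-sect} collects background on shellings and Bruhat intervals, and Section~\ref{inv-sect} discusses twisted involutions. In Section~\ref{shell-sect} we state our technical results and derive the main theorems from them. The postponed proofs appear in Section~\ref{proof-sect}.

\section{Bruhat intervals}\label{bruhat-sect}

A \emph{cone} in a graded poset $P$ is a finite subset $Q$ with a least element $x$, its \emph{apex}, such that $[x,w]\subseteq Q$ for all $w\in Q$. The \emph{atoms} of $Q$ are its elements covering $x$. For $y\in Q$, let $Q_y$ be the cone $\{w\in Q: w\geq y\}$.

\begin{definition}
Given a linear order on the atoms of a cone $Q$ and an atom $y$, let $F(y)$ be the set of atoms of $Q_y$ that cover an atom of $Q$ preceding $y$. The order is a \emph{recursive ordering} of $Q$ if the following hold for each atom $y$:
\begin{enumerate}
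\item[(R1)] $Q_y$ has a recursive ordering in which $F(y)$ is an initial segment.
\item[(R2)] If $w\in Q_y$ lies above an atom preceding $y$, then $w\geq z$ for some $z\in F(y)$.
\end{enumerate}
\end{definition}

By induction, a recursive ordering of $Q$ restricts to one of any cone in $Q$ with the same apex.

An interval is \emph{shellable} if its order complex is. A \emph{CL-labeling} assigns a label to each cover in each maximal chain, depending only on the part of the chain up to that cover, so that every rooted subinterval has a unique increasing maximal chain and this chain is lexicographically first. EL-labelings are a special case. An interval is \emph{dual CL-shellable} if its dual has a CL-labeling.

\begin{theorem}[Bj\"orner and Wachs \cite{BW82,BW83}]\label{bw-thm}
A finite graded interval is CL-shellable if and only if it has a recursive ordering. In this case it is shellable.
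\end{theorem}

Let $(W,S)$ be a Coxeter system. Since each Bruhat interval involves finitely many generators, we assume that $S$ is finite. Let $V$ be a \emph{geometric representation}: it has a basis of unit vectors $\alpha_s$ for $s\in S$, and $(\alpha_s,\alpha_t)$ is $-\cos(\pi/m(s,t))$ if $m(s,t)<\infty$ and any number $\leq -1$ otherwise. Write $\Phi\supset\Phi^+$ for the roots and positive roots, $s_\beta$ for the reflection in $\beta$, and $\hgt\in V^*$ for the form with $\hgt(\alpha_s)=1$. See \cite{BB} for background.

Fix an isometry $\theta$ of $V$ that permutes the simple roots and has $\theta^2=1$. We work in the coset $\theta W\subset \mathrm{GL}(V)$, to which we transport the length $\ell$ and the Bruhat order $\leq$ via $w\mapsto\theta w$. Thus $\ell(u)$ counts the positive roots that $u$ makes negative, and $\leq$ is generated by the relations $u<us_\beta$ for $\beta\in\Phi^+$ with $u\beta\in\Phi^+$. Inversion is an automorphism of this poset.

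We often treat the Bruhat order and its dual together. Given a sign $\eps=\pm1$, write $\preceq$ for $\leq$ if $\eps=1$ and for $\geq$ if $\eps=-1$. For $u\preceq v$, let $\br{u,v}=\{w\in\theta W: u\preceq w\preceq v\}$. The \emph{label} of a cover between $w$ and $ws_\beta$ is the root $\beta\in\Phi^+$. Define $R(u,v)$ to be the set of labels of the covers in $\br{u,v}$ that involve $u$, and $U(u,v)$ to be the span of all labels in $\br{u,v}$.

A \emph{reflection order} is a linear order on $\Phi^+$ in which a positive combination of two roots always lies between them.

\begin{theorem}[{Dyer \cite[\S4]{D93}}]\label{dyer-thm}
For any reflection order and either sign $\eps$, there is a unique maximal chain from $u$ to $v$ in $\br{u,v}$ with increasing labels. Its first label is the least element of $R(u,v)$.
\end{theorem}

\begin{lemma}[Dyer \cite{D91}]\label{span-lem}
The labels of any one maximal chain of $\br{u,v}$ span $U(u,v)$.
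\end{lemma}

\begin{proof}
The four labels in an interval of length two lie in a plane \cite[Lemma 3.1]{D91}, which is spanned by the labels of either chain. By shellability, any two maximal chains are connected by moves that change one element.
\end{proof}

\begin{theorem}[Deodhar \cite{De}, Dyer \cite{D90}]\label{sub-thm}
Suppose $W'\subseteq W$ is generated by reflections, and let $\Phi'=\{\beta\in\Phi: s_\beta\in W'\}$.
\begin{enumerate}
\item[(a)] Each coset $uW'$ in $W$ or $\theta W$ has a unique shortest element. This is the only element of the coset that maps $\Phi'\cap\Phi^+$ into $\Phi^+$.
\item[(b)] The set $\Phi'\cap\Phi^+$ has a canonical simple system $\Delta'$, which is finite if $W'$ is finitely generated. The corresponding reflections $S'$ are Coxeter generators for $W'$. The space $V'$ with formal basis $\Delta'$ and the inherited inner products is a geometric representation, and the natural map $V'\to V$ identifies its positive roots with $\Phi'\cap\Phi^+$.
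\end{enumerate}
\end{theorem}

The map $V'\to V$ need not be injective. However, $|S'|\leq 2$ if its image has dimension at most two. Otherwise one root in $\Delta'$ would be a positive combination of two others, although it has nonpositive inner product with both.

\section{Twisted involutions}\label{inv-sect}

The posets of \emph{twisted involutions} and \emph{twisted identities} are
\[ \cI=\{y\in\theta W: y^2=1\}\qquad\text{and}\qquad \cK=\{u^{-1}\theta u: u\in W\},\]
with the order induced from $\theta W$. Multiplying on the left by $\theta$ recovers the usual definitions. One says that $\theta$ has the \emph{NOF property} if $m(a,b)$ is even or infinite whenever $\theta$ interchanges two distinct generators $a,b\in S$.

For $y\in\cI$ and $s\in S$, let $y\ltimes s$ be $ys$ if $sy=ys$ and $sys$ otherwise. Call $s$ a \emph{descent} of $y$ if $y\alpha_s$ is negative.

\begin{theorem}[Hultman \cite{H05,H07,H08}]\label{hultman-thm}
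The poset $\cI$ is graded, with rank function denoted $\ellhat$, and its intervals of length two have four elements. Moreover:
\begin{enumerate}
\item[(a)] $y\ltimes s$ is covered by $y$ if $s$ is a descent of $y$, and covers $y$ otherwise. If $sy\neq ys$ then $\ell(sys)=\ell(y)\pm2$.
\item[(b)] If $y\leq z$ and $s$ is a descent of $z$, then $y\ltimes s\leq z$ and $\min\{y,y\ltimes s\}\leq z\ltimes s$.
\item[(c)] If $\theta$ has the NOF property then $\cK$ is graded with rank function $\ellhat$.
\end{enumerate}
\end{theorem}

Part (b) is the \emph{lifting property}. Let $d(y)=\dim\ker(y+1)-\dim\ker(\theta+1)$. Induction using part (a) shows that $d(y)\geq0$ and
\begin{equation}\label{rank-eq}
2\ellhat(y)=\ell(y)+d(y).
\end{equation}

A root $\beta$ is \emph{real} for $y$ if $y\beta=-\beta$. For $J\subseteq S$, let $V_J$ be the span of the corresponding simple roots, and write $w_J$ for the longest element of $\br{J}$ when this group is finite. The next lemma is essentially due to Springer \cite{Sp}.

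\begin{lemma}\label{conj-lem}
Each $y\in\cI$ is conjugate under $W$ to an element $\theta w_J$ that acts as $-1$ on $V_J$. The real roots of $\theta w_J$ are the roots in $V_J$, and $d(y)$ is the number of $\theta$-orbits in $J$.
\end{lemma}

\begin{proof}
Assume $y$ is shortest in its conjugacy class and let $J$ be its set of descents. Each $s\in J$ commutes with $y$, so $y=-1$ on $V_J$ and $\br{J}$ is finite. If $s\in J$ then $yw_J\alpha_s$ is positive. If $t\notin J$ then $y\alpha_t$ is a positive root outside $V_J$, so $yw_J\alpha_t\in y\alpha_t+V_J$ is also positive. Hence $yw_J=\theta$, and all positive roots that $y$ makes negative lie in $V_J$. The formula for $d(y)$ holds since $y$ and $\theta$ agree on $V/V_J$.
\end{proof}

Part (c) of the following corollary is a version of \cite[Lemma 4.5]{H08}.

\begin{corollary}\label{real-cor}
Let $y\in\cI$. In parts (b) and (c), assume that $\theta$ has the NOF property.
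\begin{enumerate}
\item[(a)] One has $y\in\cK$ if and only if $d(y)=0$, if and only if $y$ has no real roots.
\item[(b)] If $d(y)=1$ then $y$ has exactly one positive real root.
\item[(c)] If $y\notin\cK$ covers $x\in\cK$ in $\cI$, then $y$ has a unique positive real root $\gamma$, and $x=ys_\gamma$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is immediate from the lemma. In part (b), the set $J$ is a single orbit. It cannot be a pair $\{a,b\}$, since $w_J\alpha_a=-\alpha_b$ forces $m(a,b)$ to be odd. In part (c), equation \eqref{rank-eq} gives $0<\ell(y)-\ell(x)=2-d(y)$. Thus $d(y)=1$ and $y=xs_\gamma$ for some $\gamma\in\Phi^+$. As $x$ and $y$ are involutions, $x\gamma=\pm\gamma$. The sign is positive by (a), so $\gamma$ is real for $y$.
\end{proof}

Write $\cI^+=\cI$, and let $\cI^-$ and $\cK^-$ be the duals of $\cI$ and $\cK$. \emph{From now on $P$ denotes one of $\cI^+$, $\cI^-$, or $\cK^-$, and $\eps$ is the corresponding sign. When $P=\cK^-$ we assume the NOF property.} The order on $P$ is $\preceq$, and its intervals are $[x,z]=\br{x,z}\cap P$.

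Given a cone $Q$ in $P$ with apex $x$, let $W'$ be the group generated by the reflections in all labels of the intervals $\br{x,w}$ for $w\in Q$. Define $\Phi'$, $S'$, and $V'$ as in Theorem~\ref{sub-thm}, and let $\theta'$ be the shortest element of $xW'$. We call $(W',S',\theta')$ the \emph{subsystem} of $Q$.

\begin{lemma}\label{sub-lem}
The element $\theta'$ permutes $\Delta'$ and has square $1$, so it defines posets $\cI'$, $\cK'$, and $P'$ inside $\theta'W'$. The following properties hold:
\begin{enumerate}
\item[(a)] If $x\in\cK$ then $\cK'=\cK\cap\theta'W'$, and $\theta'$ has the NOF property if $\theta$ does.
\item[(b)] For $w\in Q$, the labeled interval $\br{x,w}$ is the same in $\theta'W'$ as in $\theta W$. In particular, $Q$ is a cone in $P'$ with the same order.
\item[(c)] The labels of these intervals span $V'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the union of the intervals $\br{x,w}$ for $w\in Q$. This set is closed under inversion, and $W'$ is generated by the elements $xb$ for $b\in B$. Since $x(xb)x=(xb^{-1})^{-1}$, both $x$ and $\theta'$ normalize $W'$. Hence $\theta'$ preserves $\Phi'\cap\Phi^+$ and $\Delta'$. Its square lies in $W'$, so is trivial.

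Suppose $x\in\cK$. By Corollary~\ref{real-cor}(a), applied in both systems, $\cK\cap\theta'W'\subseteq\cK'$. In particular $x$ is conjugate to $\theta'$, which gives the reverse inclusion. If $\theta'$ interchanged $a,b\in S'$ with $m(a,b)$ odd, then $w_{\{a,b\}}$ would be the reflection in a root fixed by $\theta'$. The element $y=\theta'w_{\{a,b\}}$ would then have $d(y)=1$ in $V$ and at least three positive real roots. If $\theta$ has the NOF property, this contradicts Corollary~\ref{real-cor}(b). This proves (a).

For $u\in\theta'W'$ and $\beta\in\Phi'\cap\Phi^+$, the root $u\beta$ has the same sign in both systems. So every relation in $\theta'W'$ holds in $\theta W$, and every cover in $\br{x,w}$ is a relation in $\theta'W'$. This proves (b). Finally, the span of the labels contains $(u-1)V'$ for each $u\in W'$, and taking $u\in S'$ gives (c).
\end{proof}

\section{Shellings}\label{shell-sect}

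For $x\in P$, define
\[ E_x=\{f\in V^*: f\circ x=\eps f\}\qquad\text{and}\qquad g_x=\hgt+\eps\cdot\hgt\circ x\in E_x.\]
If $\beta\in R(x,z)$ then $\eps x\beta\in\Phi^+$, so $g_x(\beta)>0$. Our first technical result says that a cover in $P$ is labeled by a single root, up to positive scalars, as far as $E_x$ can detect. It plays the role of the theorem with the same name in \cite{MZ}.

\begin{theorem}[Covering property]\label{cover-thm}
Suppose $y$ covers $x$ in $P$ and $f\in E_x$. Then $f(\beta)/g_x(\beta)$ has the same value for all $\beta\in R(x,y)$. If this value is zero then $f\in E_y$.
\end{theorem}

We call this value the \emph{slope} of the cover and denote it by $f(x,y)$.

\begin{example}
Let $P$ be the poset of involutions in $S_4$ and let $x=(2,3)$. The covers of $x$ are $y=(1,3)$ and $z=(2,4)$, with $R(x,y)=\{e_1-e_2,e_1-e_3\}$ and $R(x,z)=\{e_2-e_4,e_3-e_4\}$. If $f$ is the sum of the second and third coordinates, then $f(x,y)=-1/3$ and $f(x,z)=1/3$. These covers lie on opposite sides of the transition formula in \cite{HMP,MZ} for the cycle $(2,3)$.
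\end{example}

For $f\in E_x$, let $\mu_f[x,z]$ be the minimum of $f(x,y)$ over the atoms $y$ of $[x,z]$, with $\mu_f[x,x]=\infty$. If $Q$ is a cone with apex $x$, then so is
\[ Q^f=\{w\in Q: f(x,y)=0\text{ for all atoms $y$ of $[x,w]$}\}.\]

\begin{theorem}[Sign property]\label{sign-thm}
Suppose $x\preceq z$ in $P$ and $f\in E_x$.
\begin{enumerate}
\item[(a)] If $y$ is an atom of $[x,z]$ with $f(x,y)=0$, then $\mu_f[x,z]\geq0$ if and only if $\mu_f[y,z]\geq0$.
\item[(b)] If $\mu_f[x,z]\geq0$ then $[x,z]^f$ has a greatest element.
\end{enumerate}
\end{theorem}

Applying part (a) to both $f$ and $-f$ shows that
\begin{equation}\label{null-eq}
(Q_y)^f=(Q^f)_y\qquad\text{for each atom $y$ of $Q$ with $f(x,y)=0$.}
\end{equation}

We also need one special case of the main theorem.

\begin{proposition}\label{flip-prop}
Suppose $\theta$ has the NOF property and moves exactly two elements of $S$. Then every cone in $\cK^-$ has a recursive ordering.
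\end{proposition}

The proofs of these three results are postponed to Section~\ref{proof-sect}. We first explain how slopes produce shellings. Call a cone with apex $x$ \emph{flat} if, for each $f\in E_x$, all of its atoms have the same slope.

\begin{lemma}\label{rao-lem}
Let $Q$ be a cone in $P$ with apex $x$, such that every cone properly contained in $Q$ has a recursive ordering. Suppose $f\in E_x$ and that a recursive ordering of $Q^{f-cg_x}$ is given for each $c\in\RR$. List the atoms $y$ of $Q$ by increasing slope $f(x,y)$, breaking ties with the given orderings. Then this list is a recursive ordering. In particular, $Q$ has a recursive ordering if it is not flat.
\end{lemma}

\begin{proof}
We argue by induction on $|Q|$. Fix an atom $y$ and let $h=f-f(x,y)g_x$, which lies in $E_x\cap E_y$. Atoms of negative $h$-slope precede $y$, and atoms of positive $h$-slope follow it.

By \eqref{null-eq} and (R1) for $Q^h$, the cone $(Q_y)^h$ has a recursive ordering that begins with the set $F_0$ of its atoms covering an atom of $Q^h$ that precedes $y$. All cones in $Q_y$ have recursive orderings, so we may apply the inductive hypothesis to $Q_y$ and $h$. The result is a recursive ordering of $Q_y$ with initial segment
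\[ F=\{\text{atoms $z$ of $Q_y$ with }h(y,z)<0\}\cup F_0.\]

To prove (R1), we check that $F=F(y)$. Let $z$ be an atom of $Q_y$. If $h(y,z)=0$ then $z\in Q^h$, so $z\in F(y)$ exactly when $z\in F_0$. If $h(y,z)\neq0$, then Theorem~\ref{sign-thm}(a) for $\pm h$ shows that $[x,z]$ has an atom $y'$ such that $h(x,y')$ has the same sign as $h(y,z)$. The only atoms of $[x,z]$ are $y$ and $y'$, so $z\in F(y)$ exactly when this sign is negative.

For (R2), suppose $w\in Q_y$ lies above an atom $y'$ preceding $y$. If $\mu_h[x,w]<0$ then $\mu_h[y,w]<0$, so $w$ lies weakly above an element of $F$. Otherwise $h(x,y')=0$, and the greatest element $v$ of $[x,w]^h$ lies above both $y$ and $y'$. Condition (R2) for $Q^h$ then provides $z\in F_0$ with $z\preceq v\preceq w$.

Finally, if $Q$ is not flat then we can choose $f$ so that each $Q^{f-cg_x}$ is a proper subset of $Q$.
\end{proof}

There is a similar statement for ordinary shellability. It has the advantage that its conclusion does not depend on the direction of the order.

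\begin{lemma}\label{shell-lem}
If an interval $[x,z]$ in $P$ is not flat and its proper subintervals are shellable, then it is shellable.
\end{lemma}

\begin{proof}
Choose $f\in E_x$ for which the atoms do not all have the same slope. Given a maximal chain $C=(x_0,x_1,\dots,x_k)$ from $x$ to $z$, set $f_0=f$ and define
\[ c_i=f_{i-1}(x_{i-1},x_i)\qquad\text{and}\qquad f_i=f_{i-1}-c_ig_{x_{i-1}}\in E_{x_{i-1}}\cap E_{x_i}.\]
Let $c(C)=(c_1,\dots,c_k)$. For $0<i<k$, call $x_i$ a \emph{break} of $C$ if $c_{i+1}\neq0$ and a \emph{fall} if $c_{i+1}<0$.

Suppose $x_i$ and $x_j$ are consecutive among $x$, the breaks, and $z$. Then $f_{i+1}=\dots=f_j$, and this form has slope zero along $C$ from $x_i$ to $x_j$. Repeated use of \eqref{null-eq} shows that it has slope zero on every cover in $[x_i,x_j]$. Thus $C$ has at least one break, and replacing its segment in $[x_i,x_j]$ by any other maximal chain changes none of the numbers $c_l$ or forms $f_l$. Group the maximal chains into \emph{classes} according to their sets of breaks. We have shown that $c(C)$ is constant on each class, and that a class consists of all maximal chains through its breaks. It therefore generates the join of a simplex with the order complexes of some proper open subintervals, which is shellable.

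Now fix a chain $G$ containing $x$ and $z$. For a maximal chain $C\supseteq G$, let $v_i$ be the least element of $G$ with $x_i\preceq v_i$. Say that step $i$ is \emph{greedy} if $c_i=\mu_{f_{i-1}}[x_{i-1},v_i]$, and that $C$ is greedy if all of its steps are. By Theorem~\ref{sign-thm}(a), step $i$ is greedy if and only if $\mu_{f_i}[x_i,v_i]\geq0$. This is automatic when $x_i\in G$. When $x_i\notin G$ and step $i+1$ is greedy, it says that $c_{i+1}\geq0$. By downward induction on $i$, the chain $C$ is greedy if and only if $G$ contains all of its falls.

We claim that all greedy chains lie in one class. Suppose two of them pass through $u=x_i\neq z$ with the same form $f_i$, and let $v=v_{i+1}$. They then share the number $c_{i+1}$ and the form $h=f_{i+1}$, and $\mu_h[u,v]=0$. Both chains move to an atom of $[u,v]^h$, which has a greatest element $u'$ by Theorem~\ref{sign-thm}(b). If $w\in[u,v]^h$ and $w\neq u'$, then $\mu_h[w,v]=0$ by Theorem~\ref{sign-thm}(a) and \eqref{null-eq}, so a greedy step from $w$ has slope zero and stays in $[u,v]^h$. Both chains therefore reach $u'$ with the form $h$ and with no break strictly between $u$ and $u'$. The claim follows by repeating this argument from $u'$.

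Any initial sequence of greedy steps extends to a greedy chain. Hence a non-greedy chain containing $G$ has a lexicographically larger sequence $c(C)$ than the greedy ones.

Order the classes lexicographically by $c(C)$, breaking ties arbitrarily, and order each class by a shelling. The last three paragraphs show that a subset of $C$ lies in a chain from an earlier class if and only if it omits a fall of $C$. Such a subset is contained in a codimension one face of $C$ with the same property. Our order is therefore a shelling.
\end{proof}

It remains to understand flat cones.

\begin{lemma}\label{flat-lem}
Let $Q$ be a cone in $P$ with apex $x$ and $|Q|>1$. Suppose $Q$ is flat when viewed in its subsystem $(W',S',\theta')$. Then $\ker(x-\eps)$ is a line in $V'$, and either $|S'|\leq2$ or $W'$ is irreducible.
\end{lemma}

\begin{proof}
We work in the subsystem and use two lemmas from Section~\ref{linear-sect}. Let $R$ be the union of the sets $R(x,w)$ for $w\in Q$. It spans $V'$ by Lemmas~\ref{sub-lem}(c) and \ref{face-lem}(b). If $f\in E_x$ has slope $c$ on all atoms, then Lemma~\ref{min-lem} for $\pm f$ shows that $f-cg_x$ vanishes on $R$. Hence $E_x=\RR g_x$, so $\ker(x-\eps)$ is a line. This line contains the nonzero vector $\beta+\eps x\beta$ for each $\beta\in R$, so $x$ permutes the irreducible components of $W'$ transitively. If there are two components, then each has rank $\dim\ker(x-\eps)=1$.
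\end{proof}

We can now prove our main result.

\begin{theorem}\label{main-thm}
Let $(W,S)$ be any Coxeter system and suppose $\theta$ has the NOF property. Then every interval in the Bruhat order on twisted identities is dual CL-shellable.
\end{theorem}

\begin{proof}
By Theorem~\ref{bw-thm}, it suffices to show that every cone in $\cK^-$ has a recursive ordering. Let $Q$ be a counterexample of minimal size, with apex $x$. By Lemma~\ref{sub-lem} we may view $Q$ in its subsystem, which also has the NOF property. There $Q$ is flat by Lemma~\ref{rao-lem}, so $\ker(x+1)$ is a line in $V'$ by Lemma~\ref{flat-lem}. Since $x$ is conjugate to $\theta'$, which permutes a basis of $V'$, it follows that $\theta'$ moves exactly two generators. This contradicts Proposition~\ref{flip-prop}.
\end{proof}

If no generator is conjugate to its image under $\theta$, then the NOF property holds and $\cK=\cI$ \cite[Proposition 4.1]{H08}. In this case Theorem~\ref{main-thm} applies to all twisted involutions.

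We turn to other cases of $\cI$. When $|S|\leq2$, any two elements of different lengths are comparable, so $\cI$ is an ordinal sum of antichains and every atom ordering of every cone is recursive.

\begin{theorem}\label{weyl-thm}
Suppose $W$ is finite and has no factor of type $H_3$ or $H_4$. Then, for every $\theta$, every interval in the Bruhat order on twisted involutions is shellable.
\end{theorem}

\begin{proof}
Let $[x,z]$ be a minimal counterexample in $\cI$, and pass to its subsystem, which is the same for both signs $\eps$. By Lemma~\ref{shell-lem}, the interval and its dual are both flat there. By Lemma~\ref{flat-lem} and the preceding remark, $W'$ is an irreducible Weyl group of rank $n\geq3$, and both $z$ and $-x$ act on $V'$ as orthogonal reflections preserving $\Phi'$.

Let $N$ be the number of positive roots in $\Phi'$, and let $L$ be the largest number of them moved by a reflection in $W'$. Any orthogonal reflection preserving $\Phi'$ is an involution in $\sigma W'$ for some diagram automorphism $\sigma$ with $\sigma^2=1$. If $\sigma\neq1$, then Lemma~\ref{conj-lem} shows that the reflection is conjugate to $\sigma$, which must move exactly two generators. This only occurs in type $D_n$ (including $A_3=D_3$), where $\sigma$ moves $2n-2\leq L$ positive roots. Computing lengths in the subsystem, we conclude that $\ell(z)\leq L$ and $\ell(x)\geq N-L$. Since $d(z)-d(x)=2-n$, equation \eqref{rank-eq} gives
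\[ 2\bigl(\ellhat(z)-\ellhat(x)\bigr)\leq 2L-N-n+2.\]
The right side has the following values:
\[
\begin{array}{c|ccccccc}
 & A_n & B_n & D_n & E_6 & E_7 & E_8 & F_4\\ \hline
N & n(n+1)/2 & n^2 & n^2-n & 36 & 63 & 120 & 24\\
L & 2n-1 & 4n-5 & 4n-7 & 21 & 33 & 57 & 15\\
2L-N-n+2 & n(5-n)/2 & 7n-n^2-8 & 8n-n^2-12 & 2 & -2 & -12 & 4
\end{array}
\]
No entry in the last row exceeds $4$. So $[x,z]$ has length at most two and is shellable, which is a contradiction.
\end{proof}

\begin{theorem}\label{aff-thm}
Suppose $W$ is the affine symmetric group $\tilde S_n$, or that $m(s,t)$ is odd or infinite for all $s,t\in S$. Then every interval in the Bruhat order on the involutions of $W$ is CL-shellable.
\end{theorem}

\begin{proof}
Here $\theta=1$. Let $Q$ be a minimal cone in $\cI^+$ with no recursive ordering. Let $x$ be its apex and $U\subseteq V$ the span of the roots $\Phi'$ of its subsystem. By Lemmas~\ref{rao-lem} and \ref{flat-lem}, the group $W'$ is irreducible of rank at least three, and the fixed space of $x$ in $U$ has dimension at most one. By the remark after Theorem~\ref{sub-thm}, we have $\dim U\geq3$.

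If every $m(s,t)$ is odd or infinite, then the set $J$ in Lemma~\ref{conj-lem} has at most one element. Thus $\dim\ker(x+1)\leq1$ and $\dim U\leq2$, which is a contradiction.

Suppose $W=\tilde S_n$, where we may assume $n\geq3$. Up to scaling, the roots are $e_i-e_j+k\delta$, where $\delta$ is fixed by $W$. Modulo $\delta$, the set $\Phi'$ is an irreducible subsystem of type $A_{n-1}$, so it equals $\{e_i-e_j: i\neq j\in M\}$ for some set $M$, on which $x$ acts as a permutation of order at most two. If $\delta\in U$, then $|M|=\dim U\geq3$. The dimension of the fixed space of $x$ in $U$ is then the number of cycles of this permutation, which is at least two. Hence $\delta\notin U$. It follows that $W'$ is the symmetric group of $M$ and that $x$ acts on $U$ as an element of $W'$, so $\theta'$ acts trivially. Then $\cI'$ is the poset of involutions in a finite symmetric group, which is EL-shellable \cite{I04}. So $Q$ has a recursive ordering, and this is again a contradiction.
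\end{proof}

\begin{remark}
For arbitrary $W$ and $\theta$, the first paragraph of the proof of Theorem~\ref{weyl-thm} reduces the shellability of $\cI$ to intervals $[x,z]$ for which $\ker(x-1)$ and $\ker(z+1)$ are both lines in the subsystem. We do not know how to shell these intervals in general.
\end{remark}

\section{Proofs of the technical results}\label{proof-sect}

This section proves Theorems~\ref{cover-thm} and \ref{sign-thm} and Proposition~\ref{flip-prop}. We use the notation of Section~\ref{shell-sect}, but none of the results derived there.

\subsection{Linear arguments}\label{linear-sect}

We begin with a lemma about ordinary Bruhat intervals. It is closely related to Dyer's work on cones of labels \cite{D94}, and to the fact that faces of Bruhat interval polytopes correspond to subintervals \cite{CDM,TW}.

\begin{lemma}\label{face-lem}
Suppose $u\preceq v$ in $\theta W$ and $f\in V^*$.
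\begin{enumerate}
\item[(a)] Let $w\in\br{u,v}$ be such that $f$ vanishes on $U(u,w)$. Then $f\geq0$ on $R(u,v)$ if and only if $f\geq0$ on $R(w,v)$.
\item[(b)] The set $R(u,v)$ spans $U(u,v)$.
\item[(c)] If $f\geq0$ on $R(u,v)$, then there is a greatest $w\in\br{u,v}$ such that $f$ vanishes on $U(u,w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $f_1=f$ to a spanning sequence $f_1,\dots,f_r$ of $V^*$. Order $\Phi^+$ lexicographically by the numbers $f_i(\beta)/\hgt(\beta)$. This is a reflection order in which the roots with $f<0$ come first, then those with $f=0$, and then those with $f>0$. Write $C(u,v)$ for the increasing chain in Theorem~\ref{dyer-thm}. Then $f\geq0$ on $R(u,v)$ exactly when $f\geq0$ on all labels of $C(u,v)$. In this case, let $e(u,v)$ be the endpoint of the longest initial segment of $C(u,v)$ on whose labels $f$ vanishes.

Let $w$ be as in (a). First suppose $f\geq0$ on $R(w,v)$ and let $w'=e(w,v)$. By Lemma~\ref{span-lem}, the form $f$ vanishes on $U(u,w')$. So $C(u,w')$ followed by the rest of $C(w,v)$ is increasing, and must equal $C(u,v)$. Hence $f\geq0$ on $R(u,v)$ and
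\begin{equation}\label{end-eq}
w\preceq w'=e(u,v).
\end{equation}

Conversely, suppose $f\geq0$ on $R(u,v)$. By induction we may assume that $w$ covers $u$, with label $\beta$. Suppose $w''\preceq v$ covers $w$ with label $\gamma$ and $f(\gamma)<0$. The chain $(u,w,w'')$ is not increasing, so the first label $\beta'$ of $C(u,w'')$ strictly precedes $\beta$. Then $0\leq f(\beta')\leq 0$. The distinct roots $\beta$ and $\beta'$ span the plane $U(u,w'')$, which contains $\gamma$, so $f(\gamma)=0$. This contradiction proves (a).

If $f$ vanishes on $R(u,v)$, then applying (a) to $\pm f$ shows that it vanishes on each successive label of any maximal chain. This proves (b). Part (c) follows from (a) and \eqref{end-eq}.
\end{proof}

To pass to involutions we view $\cI$, as in \cite{H05}, as the fixed point set of inversion.

\begin{lemma}\label{fix-lem}
Suppose $x\prec z$ in $\cI^\eps$ and $f\in E_x$. Let $c$ be the minimum of $f/g_x$ on $R(x,z)$. Then $f-cg_x$ vanishes on $U(x,y)$ for some atom $y$ of the interval $[x,z]$ in $\cI^\eps$.
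\end{lemma}

\begin{proof}
Let $h=f-cg_x$. By Lemma~\ref{face-lem}, there is a greatest $v\in\br{x,z}$ such that $h$ vanishes on $R(x,v)$, or equivalently on $U(x,v)$. We have $v\neq x$ because the minimum $c$ is attained. Inversion preserves $\br{x,z}$, and $(xs_\beta)^{-1}=xs_{x\beta}$, so $R(x,v^{-1})=\eps xR(x,v)$. As $h(\eps x\beta)=h(\beta)$, it follows that $v^{-1}\preceq v$. Thus $v\in\cI$, and any atom $y$ of $[x,v]$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover-thm}]
By Theorem~\ref{hultman-thm}(c), a cover in $P$ is a cover in $\cI^\eps$. Lemma~\ref{fix-lem} then shows that $f=cg_x$ on $U(x,y)$ for some $c$. If $c=0$ then $f\circ s_\beta=f$ for each label $\beta$ in $\br{x,y}$. Since $y$ is the product of $x$ with such reflections, we get $f\circ y=\eps f$.
\end{proof}

The next lemma says that the atoms in $P$ already determine the extreme slopes in the ambient Bruhat interval.

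\begin{lemma}\label{min-lem}
If $x\prec z$ in $P$ and $f\in E_x$, then $\mu_f[x,z]$ is the minimum of $f/g_x$ on $R(x,z)$.
\end{lemma}

\begin{proof}
For $P=\cI^\pm$ this follows from Lemma~\ref{fix-lem}. Suppose $P=\cK^-$, and argue by induction on the length of $[x,z]$. After subtracting a multiple of $g_x$, we may assume that $\mu_f[x,z]=f(x,y)=0$ for some atom $y$. Then $f$ vanishes on $U(x,y)$, and we must show that $f\geq0$ on $R(x,z)$. By Lemma~\ref{face-lem}(a) and induction, it is enough to check that $f(y,w)\geq0$ for each atom $w$ of $[y,z]$.

Let $y'\neq y$ be the other element of $\cI$ strictly between $x$ and $w$. If $y'\in\cK$ then $f(x,y')\geq0$. The case of $\cI^-$ gives $f\geq0$ on $R(x,w)$, so $f(y,w)\geq0$ by Lemma~\ref{face-lem}(a).

Suppose instead that $y'\notin\cK$. In the usual Bruhat order we have $w<y'<x$. By Corollary~\ref{real-cor}(c), the element $y'$ has a unique positive real root $\gamma$, and $w=y's_\gamma$ has length $\ell(y')-1$. Consider the subsystem of the cone $\{x,y'\}$ in $\cI^-$. By Lemma~\ref{sub-lem}(a) we have $y'\notin\cK'$, so $y'$ has a real root in $\Phi'$. Therefore $\gamma\in\Phi'\subset U(x,y')$, and Lemma~\ref{span-lem} gives
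\[ U(x,w)=U(x,y')+\RR\gamma=U(x,y').\]
By Lemma~\ref{fix-lem}, we have $f=cg_x$ on this space for some $c$. Since the space contains $R(x,y)$, we must have $c=0$. Since it contains $R(y,w)$, we conclude that $f(y,w)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sign-thm}]
Part (a) is immediate from Lemmas~\ref{face-lem} and \ref{min-lem}.

For part (b), we have $f\geq0$ on $R(x,z)$, so there is a greatest $v\in\br{x,z}$ such that $f$ vanishes on $U(x,v)$. Lemma~\ref{min-lem} for $\pm f$ shows that $[x,z]^f=\br{x,v}\cap P$, so it suffices to prove that $v\in P$. Starting from $x$, follow covers of slope zero in $[x,z]$ for as long as possible, ending at $w$. Then $f$ vanishes on $U(x,w)$, so $w\preceq v$. Part (a) and the choice of $w$ give $\mu_f[w,z]>0$, so $f>0$ on $R(w,z)$. But $f$ vanishes on the subset $R(w,v)$. This subset must be empty, so $v=w$.
\end{proof}

\subsection{Arguments with words}

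In this subsection we use the ordinary Bruhat order on $\cK$, with covering relation $\lessdot$, and assume the NOF property. For $z\in\cK$, let
\[ \cA(z)=\{u\in W: z=u^{-1}\theta u\text{ and }\ell(u)=\ellhat(z)\}.\]
These elements are the analogues of the ``atoms'' of an involution in \cite{MZ}. By Theorem~\ref{hultman-thm}(a) and \eqref{rank-eq}, the set $\cA(z)$ is nonempty and consists of the shortest elements in a coset $W^\theta u$, where $W^\theta$ is the centralizer of $\theta$.

A \emph{word for $z$} is a reduced word for an element of $\cA(z)$. Each prefix of such a word is again a word for a twisted identity. The last letter is a descent of $z$, and the first letter is not fixed by $\theta$.

\begin{lemma}\label{del-lem}
Let $s_1\cdots s_n$ be a word for $z\in\cK$.
\begin{enumerate}
\item[(a)] If $y\lessdot z$ in $\cK$, then there is a unique position whose deletion leaves a word for $y$.
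\item[(b)] Suppose the chain $z\gtrdot y\gtrdot x$ in $\cK$ deletes position $i$ and then position $j>i$. Then some $y'\in\cK$ with $z\gtrdot y'\gtrdot x$ is obtained by deleting a position greater than $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=s_n$. We prove both parts by induction on $n$.

If $s$ is not a descent of $y$, then $y=szs$ by the lifting property, and only position $n$ can be deleted. If $s$ is a descent of $y$, then position $n$ cannot be deleted, and (a) follows by induction from the cover $sys\lessdot szs$.

In (b), we may take $y'=szs$ if $x<szs$. This holds when $j=n$, as then $x=sys$. So assume that $x\not<szs$ and $j<n$. Then $s$ is a descent of $x$, $y$, and $z$. By induction there is $p\in\cK$ with $szs\gtrdot p\gtrdot sxs$, obtained from $s_1\cdots s_{n-1}$ by deleting a position greater than $i$. Our assumption implies that $p\neq x$. By the lifting property, $s$ is not a descent of $p$, and $y'=p\ltimes s$ satisfies $x<y'<z$. Since $y'$ covers the two twisted identities $p$ and $x$, Corollary~\ref{real-cor}(c) shows that $y'\in\cK$. Thus $y'=sps$, and appending $s$ to the word for $p$ gives a word for $y'$.
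\end{proof}

Following Bj\"orner and Wachs \cite{BW82}, we fix a word for $z$ and record the positions deleted along each descending saturated chain from $z$. Call the chain \emph{inward} if these positions decrease. In general this does not give a CL-labeling for either ordering of the positions.

\begin{example}\label{bw-ex}
Let $W=S_3\times S_3$, with generators $r,s$ for the first factor and $r',s'$ for the second, and let $\theta$ swap the factors. The words $s$ and $s'$ represent the same twisted identity. The two maximal chains to it from $rss'$ are given by $rss'\to rs\to s$ and $rss'\to rs'\to s'$. Both are inward.
\end{example}

For the rest of this section, assume that $\theta$ interchanges $a,b\in S$ and fixes all other generators. Then $m=m(a,b)$ is even or infinite.

\begin{lemma}\label{two-lem}
Suppose $u$ and $u'$ are distinct elements of $\cA(z)$.
\begin{enumerate}
\item[(a)] A reduced word for $u$ and a reduced word for $u'$ begin with different letters.
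\item[(b)] Prepending a letter to a reduced word for $u$ never gives a word for a twisted identity.
\end{enumerate}
\end{lemma}

\begin{proof}
The descent set of an element of $W^\theta$ is $\theta$-stable. By induction on length, $W^\theta$ is generated by $S\setminus\{a,b\}$, together with $w_0=w_{\{a,b\}}$ if $m<\infty$. Let $H\subseteq W^\theta$ be the normal subgroup generated by the reflections in all $\theta$-fixed roots. These are exactly the roots of $H$.

By Theorem~\ref{sub-thm}(a), each of $u$ and $u'$ is the unique shortest element of its right $H$-coset. Hence $m<\infty$ and $u'\in Hw_0u$. Since $m$ is even, no root in $V_{\{a,b\}}$ is fixed by $\theta$, so $w_0$ permutes the positive roots of $H$. Therefore $w_0u$ is shortest in $Hw_0u$, and $u'=w_0u$.

Write $u=pv$, where $p\in\br{\{a,b\}}$ and $v$ is shortest in its right coset of this dihedral group. Then $u'=(w_0p)v$, and $\ell(u)=\ell(u')$ forces $p$ and $w_0p$ to be the two elements of length $m/2$. Any nonempty word for a twisted identity begins with $a$ or $b$, so (a) follows. If $s\in\{a,b\}$ and $\ell(su)>\ell(u)$, then $\ell(sp)=m/2+1$ and $w_0su$ is shorter than $su$. This proves (b).
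\end{proof}

\begin{proof}[Proof of Proposition~\ref{flip-prop}]
Every cone in $\cK^-$ is contained in the dual of an interval $[\theta,z]$ with the same apex. By Theorem~\ref{bw-thm}, it suffices to show that the negatives of the deleted positions form a CL-labeling of this dual. A rooted subinterval amounts to a pair of twisted identities $x<y$ together with a word $s_1\cdots s_n$ for $y$. The lexicographically first chain from $y$ to $x$ always deletes the largest available position, so it is inward by Lemma~\ref{del-lem}(b).

It remains to show that two inward chains from $y$ to $x$ coincide. Let $j\leq j'$ be the last positions that they delete, and let $u,u'\in\cA(x)$ be the products of the resulting words.

Suppose $u\neq u'$. If $j=1$, then the next to last word of the first chain contradicts Lemma~\ref{two-lem}(b). If $j>1$, then both final words begin with $s_1$, which contradicts Lemma~\ref{two-lem}(a). Hence $u=u'$.

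Write $u=s_1\cdots s_{j-1}v$. The next to last word of the first chain is a reduced word for $s_1\cdots s_{j-1}s_jv$, so $\ell(s_jv)>\ell(v)$. If $j<j'$, then the second chain would give a reduced word for $v$ beginning with $s_j$, which is impossible. Thus $j=j'$, and the next to last words of both chains have product $s_1\cdots s_jv$. The chains therefore have the same next to last element, and they coincide by induction on their length.
\end{proof}

\end{document}
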